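# The two-loop Yukawa effects of a scalar singlet Leptoquark at the $Z$ factory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar singlet leptoquark (LQ) that explains the charged-current anomalies lowers the $Z\to\tau^+\tau^-$ width by up to $0.7\%$ at one loop. We extend this prediction to two loops in the gaugeless limit, including all corrections from the LQ Yukawa couplings, the top Yukawa coupling and the Higgs self-coupling. The terms quartic in the LQ couplings are given in closed form with their exact mass dependence. The Higgs and Goldstone terms are reduced to one-dimensional integrals, which we evaluate analytically at leading power in $m_t^2/M_{S_1}^2$ with the full dependence on $m_H/m_t$. For pole masses and $\overline{\rm MS}$ couplings, the deviation moves from $-0.63\%$ to $-0.59\%$ at a 1 TeV benchmark, and from $-0.62\%$ to $-0.50\%$ at a 2 TeV benchmark. The $W\tau\nu$ vertex, computed to the same order, allows maximal deviations of $-0.71\%$ and $-0.72\%$. We also obtain a positive two-loop shift of the $\rho$ parameter of order $10^{-5}$, which enters $\mu$-pair production. Two-loop terms containing gauge couplings, including QCD, are not computed.

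## 1 Introduction

The measured ratios $R(D^{(*)})$ lie above their Standard Model (SM) values [1]. A scalar singlet leptoquark $S_1$ can explain the excess [2], provided that it couples strongly to the third generation. The same coupling modifies the leptonic $Z$ and $W$ vertices through a top-quark loop [3, 4]. These one-loop corrections are known analytically [5, 6], as is the one-loop matching of the model onto the SM effective field theory (SMEFT) [7].

He, Zhang and Sun [8] recently studied the minimal $S_1$ scenario at the $Z$ factory at next-to-leading order. They found a deviation in $\tau$-pair production that is quadratic in the left-handed coupling and reaches about $-0.7\%$. For $\mu$-pair production they found an effect of order $10^{-6}\,\%$. Their benchmark couplings are as large as 1.4 and 2.3, while the FCC-ee aims to extract $\sin^2\theta_W^{\rm eff}$ from the $\tau$ polarization to about $5\times10^{-6}$ [9]. The next order in these couplings is therefore needed.

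Some ingredients of that order exist. Ref. [10] computed the one-loop Yukawa corrections to tree-level LQ exchange. The two-loop SMEFT running is known [11] and has been applied to electroweak observables [12], which are now available at next-to-leading-logarithmic (NLL) accuracy [13]. Together with Ref. [7], this fixes in principle the logarithmic two-loop terms at order $1/M_{S_1}^2$. It fixes neither the non-logarithmic terms nor the higher powers of $m_t^2/M_{S_1}^2$. Finite two-loop contributions are known for only a few operators [13], such as the four-quark ones [14]. To our knowledge they have not been obtained for the LQ Yukawa sector.

Here we calculate them directly in the $S_1$ model, using the gaugeless limit introduced for the SM by Barbieri et al. [15]. Section 2 defines the model and reduces the vertex corrections to one-dimensional integrals. Section 3 gives the result for $Z$ decay. Section 4 treats the $W\tau\nu$ vertex, which limits the size of the effect. Section 5 discusses the collider observables and the $\rho$ parameter, and Section 6 is a summary. The appendices contain the integrals, the checks and the Higgs portal contribution.

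## 2 Model

We use the minimal scenario of Ref. [8],

$$
\mathcal L_{\rm LQ}=|D_\mu S_1|^2-M^2|S_1|^2+\left[\left(\lambda_L\,\bar q_3^{\,c}\epsilon\, l_3+\lambda_R\,\bar c_R^{\,c}\tau_R\right)S_1+{\rm h.c.}\right], \tag{2.1}
$$

with $\lambda_L=\lambda^{1L}_{b\tau}$, $\lambda_R=\lambda^{1R}_{c\tau}$ and $M=M_{S_1}$. Its benchmark points (BPs) are listed in Table 1.

| | $M$ (GeV) | $\lambda_L$ | $\lambda_R$ |
|---|---|---|---|
| BP0 | 1000 | 1.4 | $-0.1$ |
| BP1 | 2000 | 2.3 | $-0.4$ |

*Table 1. The BPs of Ref. [8].*

In the gaugeless limit, $W$ and $Z$ are external sources at zero momentum, and no gauge boson propagates in the loops. We keep $y_t$ and $m_H$, and neglect the other SM Yukawa couplings and quark mixing. The masses $m\equiv m_t$ and $M$ are pole masses, and $\lambda_{L,R}$ are $\overline{\rm MS}$ couplings at the scale $M$. With $N_c=3$ and $v^{-2}=\sqrt2G_F$, we define

$$
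a_{L,R}=\frac{|\lambda_{L,R}|^2}{16\pi^2},\quad a_t=\frac{m^2}{8\pi^2v^2},\quad x=\frac{m^2}{M^2},\quad u=1-x,\quad L=-\ln x,\quad h=\frac{m_H^2}{m^2},\quad \ell=\ln h .
$$

The tree-level $Z\tau\tau$ couplings are $g_L=-\frac12+s_W^2$ and $g_R=s_W^2$. We write the LQ effects as

$$
\delta g_L=\tfrac12\zeta_\tau,\qquad \delta g_R=\tfrac12\zeta_R,\qquad \delta g_{\nu_\tau}=\tfrac12\zeta_\nu,\qquad g_\tau/g_\mu=1-\zeta_W ,
$$

$$
\zeta_i=N_c\,a_L\,x\left[F_i+a_LF_i^L+a_RF_i^R+a_tF_i^t\right]. \tag{2.2}
$$

The $F_i$ are the one-loop functions. The other functions are the subject of this paper.

**Background field.** The fields $q=(t_L,b_L)$, $\chi=(\tau_L^c,-\nu_L^c)$ and $\Phi=\tilde H=(\phi^0,\phi^-)$ are doublets, and the left-handed interaction has the form $\lambda_L\bar\chi qS_1$. We couple these doublets to a constant field $A_\mu T$.

The choice $T=\sigma_1$ gives the $W$ vertex. For the $Z$ vertex it suffices to take $T=P={\rm diag}(1,0)$, because ${\rm diag}(0,1)$ and the electric charge are unbroken and hence not renormalized. We may also subtract from $P$ the unbroken charge that equals $1$ on $t_L,t_R,\tau_L^c$ and $-1$ on $\phi^-$. The neutral background then acts only on $t_R$, with charge $-1$, and on $\Phi$, with charge $+1$.

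We work in Euclidean space with $\hat k=\gamma\cdot k$, $s=k^2$ and $D=s+m^2$. A prime denotes $d/ds$, and $\partial$ denotes $\partial/\partial k$. For an expression linear in $A$, the symbol $\langle\dots\rangle$ is the coefficient of $\hat A$ after averaging over the direction of $k$. Thus

$$
\langle\hat k\hat A\hat k\rangle=-\frac s2,\qquad \langle A\!\cdot\!\partial(\hat kf)\rangle=f+\frac s2f',\qquad \langle\hat k\,[A\!\cdot\!\partial(\hat kf)]\,\hat k\rangle=\frac s2(sf'-f). \tag{2.3}
$$

Let $-iG(k;A)$ be the propagator of $q$. At order $a_L$, the kinetic operator of $\chi$ is $i$ times

$$
\hat p+\hat AT+N_c|\lambda_L|^2\int\!\frac{d^4k}{(2\pi)^4}\frac{G(k;A)}{(k-p)^2+M^2}.
$$

To first order in $A$, write $G(k;A)=G(k)+\frac12\{T,A\cdot\partial G(k)\}-\delta G$. The anticommutator is cancelled by the wave-function renormalization of $\chi$. The remainder gives

$$
\zeta_i=N_ca_L\int_0^\infty\frac{s\,ds}{s+M^2}\,\Delta_i(s),\qquad \Delta=\langle\delta G\rangle , \tag{2.4}
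$$

where $i=\tau,\nu,W$ labels the $tt$, $bb$ and $tb$ entries. Eq. (2.4) holds to all orders in the SM couplings that we retain.

The tree-level propagators give $\Delta_\tau=m^2/D^2$, $\Delta_\nu=0$ and $\Delta_W=m^2(2s+m^2)/(4sD^2)$. Therefore

$$
F_\tau\equiv F=\frac{L-u}{u^2},\qquad F_W=\frac14\left(F+\frac Lu\right),\qquad F_\nu=F_R=0, \tag{2.5}
$$

in agreement with Ref. [5].

**Two-loop diagrams.** At an LQ vertex the quark, lepton and $S_1$ lines are either all incoming or all outgoing. A graph built from these vertices is therefore bipartite and has no triangle, so the LQ vertex receives no one-loop correction. The Higgs and Goldstone bosons attach only to the quark line. The complete two-loop contribution thus consists of

1. a one-loop insertion in the quark line;
2. the $S_1$ self-energy at $A=0$;
3. the part of the $S_1$ self-energy linear in $A$;
4. the lepton wave-function factor multiplying the one-loop result.

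Once the insertion is renormalized, the outer integral converges and can be performed in four dimensions.

## 3 The $\tau$-pair production in $Z$ decay

In the neutral background, the one-loop kinetic operator of the top quark is

$$
i[(1+\alpha_t)\hat k+V_L]P_L+i[(1+\alpha_R)\hat k+V_R]P_R+\mathcal M+w\,(\hat k\hat AP_R+\hat A\hat kP_L).
$$

Here $V_{L,R}$ are linear in $A$, and $\mathcal M=m_0(1+\alpha_m)$ with $m_0$ the $\overline{\rm MS}$ mass. Inverting this operator gives

$$
\delta G_{tt}=\frac{(1+\alpha_R)^2\hat kV_L\hat k-\mathcal M^2V_R+2\mathcal Mw(1+\alpha_R)s\hat A}{\mathcal D^2},\qquad \mathcal D=s(1+\alpha_t)(1+\alpha_R)+\mathcal M^2 .
$$

Both quark-line insertions considered below satisfy

$$
V_R=-A\cdot\partial[(1+\alpha_R)\hat k]-V_L . \tag{3.1}
$$

Let $\sigma(s)$ be $2\alpha_m-\alpha_t-\alpha_R$ minus its real part at $s=-m^2$. In terms of the pole mass, the correction to the kernel is

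$$
\Delta_\tau^{(1)}=-\frac{m^2\alpha_t}{D^2}+\frac{m^2(s-m^2)\,\sigma}{D^3}+\frac{\frac12m^2s\,\alpha_R'+\langle m^2V_L+\hat kV_L\hat k\rangle+2mws}{D^2}. \tag{3.2}
$$

**Terms quartic in the LQ couplings.** In this part we set $M=1$ and $E=s+1$. Integrals over $s$ run from $0$ to $\infty$.

(1) The $S_1$–$\tau$ loop on the top line gives $\alpha_R=\alpha_m=V_L=w=0$ and $\alpha_t=a_Lb_S$, where

$$
b_S(s)=\frac14-\int_0^1dz\,(1-z)\ln(1+zs)=1+\frac1{2s}-\frac{E^2\ln E}{2s^2}. \tag{3.3}
$$

We set $\beta=b_S(-x)$ and use

$$
\int\frac{s\,ds}{D^2E}=F,\qquad \int\frac{s\,ds}{D^3E}=\frac1{2xu}-\frac Fu,\qquad \int\frac{E\ln E}{D^3}\,ds=\frac L{2u}+\frac1{2x}.
$$

The contribution to $F_\tau^L$ is

$$
p_q=-\int ds\,\frac{s\,[2s\,b_S-\beta(s-x)]}{D^3E}=\frac1u\left[\frac{1+L}2-F+\beta\big((1+x)F-1\big)\right]. \tag{3.4}
$$

(2) The $t\tau$, $b\nu$ and $c\tau$ loops change the inverse $S_1$ propagator to $E+a_L\Pi_t+(a_L+a_R)\Pi_0$. After on-shell mass subtraction,

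$$
\Pi_0=2E-s\ln s,\qquad \Pi_t=(2+L)E-\frac{D^2}s\ln\frac Dx-u^2\ln\frac ux .
$$

Their contributions $p_j=-\int ds\,s\,\Pi_j/(D^2E^2)$ are

$$
p_0=-F\left(2-\frac{xL}u\right),\qquad p_t=\frac Lu-(2+L)F+\frac{(1+x)L-2u}{u}\ln\frac ux . \tag{3.5}
$$

(3) Inserting $\delta G_{tt}=m^2\hat A/D^2$ in the $t\tau$ loop adds $-2a_L\,e(s)\,A\cdot k$ to the inverse $S_1$ propagator, with

$$
e(s)=x\int_0^1\frac{(1-z)\,dz}{x+zs}=\frac x{s^2}\left(D\ln\frac Dx-s\right).
$$

For an outer loop containing a quark of mass $m_q$, the contribution is

$$
-\frac1{2x}\int\frac{s^2e(s)\,ds}{(s+m_q^2)E^2}=\begin{cases}-\frac12F, & m_q=m,\\[2pt] -\frac12(L-1+x\mathcal H), & m_q=0,\end{cases} \tag{3.6}
$$

where

$$
\mathcal H=\int\frac{\ln(D/x)}{sE}\,ds=\frac{L^2}2+\frac{\pi^2}6+{\rm Li}_2(1-x).
$$

The second line of Eq. (3.6) shifts the $Z$ couplings of $\nu_\tau$ and $\tau_R$, which are unaffected at one loop in this limit.

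(4) The one-loop result is divided by $1+N_ca_Lz_\tau$, with

$$
z_\tau=-\int_0^1dz\,z\ln(x+uz)=\frac14-\frac x{2u}+\frac{x^2L}{2u^2}.
$$

The sum of the four contributions, exact in $x$, is

$$
\boxed{\;F_\tau^L=p_q+p_0+p_t-\left(\tfrac12+N_cz_\tau\right)F,\qquad F_\tau^R=p_0,\qquad F_\nu^L=F_R^R=-\tfrac12(L-1+x\mathcal H).\;} \tag{3.7}
$$

For $x\to0$ this gives $F_\tau^L=-\frac{11}2L+\frac{25}4$ and $F_\tau^R=-2(L-1)$.

**Higgs and Goldstone exchange.** We now set $m=1$. For a scalar of squared mass $\eta$, let $N_\eta=z(1-z)s+z\eta+1-z$ and

$$
B_\eta=-\int_0^1dz\ln N_\eta,\qquad b_\eta=-\int_0^1dz\,z\ln N_\eta,\qquad C_\eta=\int_0^1dz\,\frac{1-z}{N_\eta}.
$$

The fully massless analogue of $b_\eta$ is $b_{00}=1-\frac12\ln s$. For any function of $\eta$ we write $f_\pm=\frac12(f_h\pm f_0)$ and $\bar f=h^{-1}\int_0^hd\eta\,f_\eta$. We also define $\xi=b_+-\bar b$.

Let $l$ be the inner quark momentum, and set $r=k-l$, $D_l=l^2+1$ and $d_\eta=1/(r^2+\eta)$. To first order in $A$, the scalar propagators are

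$$
\phi^0\phi^{0*}:\ d_+-2A\!\cdot\! r\,d_hd_0,\qquad \phi^0\phi^0:\ d_-,\qquad \phi^-\phi^{-*}:\ d_0-2A\!\cdot\! r\,d_0^2 .
$$

They give

$$
\alpha_t=a_t\left(b_++\tfrac L2\right),\quad \alpha_R=a_t(b_++b_{00}+L),\quad \alpha_m=-a_tB_-,\quad w=a_tB_-', \tag{3.8}
$$

$$
V_L=y_t^2\!\int\!\frac{d^dl}{(2\pi)^d}\left[\frac{\hat l\hat A\hat l\,d_+}{D_l^2}-\frac{2\hat l\,A\!\cdot\! r\,d_hd_0}{D_l}\right],
$$

$$
V_R=-\hat A+y_t^2\!\int\!\frac{d^dl}{(2\pi)^d}\left[-\frac{\hat A\,d_+}{D_l^2}+2\hat l\,A\!\cdot\! r\left(\frac{d_hd_0}{D_l}+\frac{d_0^2}{l^2}\right)\right].
$$

The terms with $L$ arise because the $\overline{\rm MS}$ scale is $M$. We use $\hat l\hat A\hat l/D_l^2=\hat A/D_l^2-A\cdot\partial_l(\hat l/D_l)$, integrate by parts, and note that $d_hd_0=\overline{d^2}$. This yields Eq. (3.1), together with

$$
V_L=a_tC_+\hat A+X,\qquad X=y_t^2\!\int\!\frac{d^4l}{(2\pi)^4}\frac{\hat l\,A\!\cdot\! r\,(d_h-d_0)^2}{D_l}=-a_t\,A\cdot\partial(\hat k\,\xi). \tag{3.9}
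$$

The mass function is $\sigma=a_t(\Sigma-2B_--2b_+-b_{00})$, where the on-shell condition fixes

$$
\Sigma=4-\frac h2-\frac{h(6-h)}4\,\ell-\frac{\sqrt h}2(4-h)^{3/2}\arccos\frac{\sqrt h}2 .
$$

Eq. (3.2) becomes

$$
\Delta^{(1)}_\tau=\frac{(s-1)\sigma}{D^3}+\frac{a_t}{D^2}\left[-b_+-\frac L2+\frac s2(b_++b_{00})'+\left(1-\frac s2\right)(C_+-\xi)-\frac{sD}2\xi'+2sB_-'\right]. \tag{3.10}
$$

Eqs. (2.4) and (3.10) determine $F_\tau^t$ for arbitrary masses. Appendix A evaluates the integral up to terms of order $xL^2$:

$$
\boxed{\;F_\tau^t=\frac{L^2}4+\left(\Sigma-4+\frac h4\right)L+6-2\Sigma+\frac{\pi^2}6+\frac32h\varphi-\frac{h\ell}4 .\;} \tag{3.11}
$$

Here $\varphi={\rm Cl}_2(\vartheta)/\sin\vartheta$ with $\cos\vartheta=1-h/2$, and ${\rm Cl}_2$ is the Clausen function.

The $b_L$ line emits only the charged Goldstone boson, so its functions follow from those of $t_L$ by setting $h=0$. Thus $\alpha_b=a_t(b_0+L/2)$ and $\Delta_\nu^{(1)}=-a_tC_0/(2s)$. Since $C_0=\ln(1+s)/s$, we obtain exactly

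$$
F_\nu^t=-\tfrac12\mathcal H . \tag{3.12}
$$

The remaining functions $F_\nu^R$, $F_R^L$ and $F_R^t$ vanish.

**The decay width.** The relative deviation of $\Gamma_{\tau\tau}/\Gamma_{\mu\mu}$ is

$$
\delta=\frac{2g_L\,\delta g_L+2g_R\,\delta g_R+(\delta g_L)^2}{g_L^2+g_R^2}. \tag{3.13}
$$

To compare with Ref. [8], we add to $\delta g_L$ the one-loop term $N_ca_LF_ZM_Z^2/(12M^2)$ of Ref. [5]. It is given by

$$
u^4F_Z=g_L^t\left[u(5x^2-7x+8)-2(x^3+2)L\right]+g_R^t\left[u(x^2-5x-2)+6xL\right]+\frac{g_L}3\left[u(11x^2-7x+2)-6x^3L\right],
$$

with $g_R^t=g_L^t-\frac12=-\frac23s_W^2$.

We take $m=172.5$ GeV, $m_H=125.2$ GeV, $M_Z=91.19$ GeV, $v=246.22$ GeV and $s_W^2=0.223$. Then $a_t=0.006216$, $\Sigma=1.381$, $\varphi=1.433$ and $F^t_\tau=L^2/4-2.487L+6.100$. Table 2 follows by substitution.

| | BP0 | BP1 |
|---|---|---|
| $F$ | 2.703 | 3.967 |
| $F_\tau^L$ | $-13.63$ | $-20.86$ |
| $F_\tau^t$ | 0.45 | $-0.08$ |
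| $\delta$ at one loop | $-0.628\%$ | $-0.618\%$ |
| two-loop $a_L^2$ term | $+0.041\%$ | $+0.114\%$ |
| two-loop $a_La_t$ and $a_La_R$ terms | $-0.001\%$ | $+0.001\%$ |
| one-loop amplitude squared | $+0.002\%$ | $+0.002\%$ |
| **total $\delta$** | $\mathbf{-0.586\%}$ | $\mathbf{-0.501\%}$ |

*Table 2. The loop functions and the contributions to $\delta$.*

The one-loop entries reproduce the $Z$-pole values of Ref. [8]. The new terms reduce the effect by 7% at BP0 and by 19% at BP1, so the two BPs no longer give nearly equal deviations. The top Yukawa term is small because its logarithmic and constant parts almost cancel.

The size of the correction depends on the definition of the parameters. With an $\overline{\rm MS}$ LQ mass in place of the pole mass, the coefficient $-\frac{11}2$ of $L$ in $F^L_\tau$ becomes $-\frac32$. The next section gives a relation between observables that is free of this dependence.

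## 4 The $W\tau\nu$ vertex and the maximal deviation

In Ref. [8] the maximal deviation is set by the measurement of $g_\tau/g_\mu$. We therefore need $\zeta_W$ at the same order.

For $T=\sigma_1$, write the $tb$ entry of the quark kinetic operator as $(iV_W+U)P_L$. Only one scalar diagram contributes. In it, $b_L\to t_R\phi^-$, the background turns $\phi^-$ into a neutral scalar, and the top line absorbs that scalar. For $m=1$,

$$
V_W=\hat A-2y_t^2\!\int\!\frac{d^dl}{(2\pi)^d}\frac{\hat l\,A\!\cdot\! r\,d_0d_+}{D_l}=\tfrac12A\cdot\partial[(2+\alpha_t+\alpha_b)\hat k]+\tfrac12X,
$$

$$
U=2y_t^2\!\int\!\frac{d^4l}{(2\pi)^4}\frac{A\!\cdot\! r\,d_0d_-}{D_l}=-a_t\,A\!\cdot\! k\,(\bar B-B_0)' .
$$

The propagators are

$$
G_{tt}=\frac{(1+\alpha_R)\hat k}{\mathcal D},\qquad G_{bb}=\frac{\hat k}{(1+\alpha_b)s},\qquad G_{tb}=-\frac{(1+\alpha_R)\hat kV_W\hat k+\mathcal MU\hat k}{\mathcal D\,(1+\alpha_b)s}.
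$$

Expanding $\Delta_W=\langle\frac12A\cdot\partial(G_{tt}+G_{bb})-G_{tb}\rangle$ with Eq. (2.3), we find

$$
4\Delta_W^{(1)}=-\frac{\alpha_t}{D^2}-\frac{(s\alpha_b)'}{sD}-s\left(\frac\sigma{D^2}\right)'+a_t\,\frac{\xi-s\xi'-(\bar B-B_0)'}{D}. \tag{4.1}
$$

At leading power in $x$, the integrals of Appendix A give

$$
\begin{aligned}
4F_W^t={}&L^2+\left(2\Sigma-\frac{17}2+\frac h2\right)L+14+\frac{\pi^2}2-3\Sigma-h-\left(1+\frac{3h}2\right)\ell\\
&+\frac{(1-h)^3\,{\rm Li}_2(1-h)-\pi^2/6}h-h(1-h)(4-h)\varphi .
\end{aligned} \tag{4.2}
$$

For our inputs this is $4F_W^t=L^2-5.474L+11.158$.

We evaluate the LQ terms also at leading power, again in units $M=1$.

1. The quark-line insertion is given by the first three terms of Eq. (4.1), with $\alpha_t=\alpha_b=a_Lb_S$. The constant $b_S(0)=\frac14$ contributes $-F_W/4$. The rest matters only for $s\gg m^2$ and contributes $\int ds\,(\frac14-b_S)/(sE)=\frac38$.
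2. Each of the three fermion loops in the $S_1$ line contributes $-2F_W$, because $\int ds\,\ln s/E^2=0$.
3. The $S_1$ self-energy has no term linear in $A$, since the isospin trace vanishes.
4. The lepton legs contribute $-N_cF_W/4$.

With $F_W=(2L-1)/4$ at this accuracy, the result is

$$
F_W^L=-5F_W+\tfrac38,\qquad F_W^R=-2F_W . \tag{4.3}
$$

Ref. [8] uses $|g_\tau/g_\mu|=1.0006\pm0.0013$, which implies $\zeta_W\le2.0\times10^{-3}$ at $2\sigma$. With the exact one-loop function (2.5), the limits are $|\lambda_L|\le1.50$ for $M=1$ TeV and $|\lambda_L|\le2.52$ for $M=2$ TeV.

For small $\lambda_R$, the two-loop terms multiply $\zeta_W$ by $1.004-4.75a_L$ and $1.006-4.83a_L$, respectively. The limits become 1.55 and 2.9. In the second case the correction reaches 25%, so higher orders will also matter for that limit.

Most of the correction cancels between $Z$ and $W$. To linear order in the coupling shifts,

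$$
\delta=-\mathcal R\left(1-\frac{g_\tau}{g_\mu}\right)\left[1-a_L\left(\frac12-\frac3{4(L-1)(2L-1)}\right)+a_t\left(\frac{F^t_\tau}{L-1}-\frac{4F_W^t}{2L-1}\right)\right]. \tag{4.4}
$$

The one-loop ratio $\mathcal R$ equals 3.58 at 1 TeV and 3.71 at 2 TeV. The coefficient of $a_t$ is $-0.53$ and $-0.97$, respectively. At the limit on $\zeta_W$ we obtain

$$
\delta_{\max}=-0.71\%\quad(M=1\ {\rm TeV}),\qquad \delta_{\max}=-0.72\%\quad(M=2\ {\rm TeV}). \tag{4.5}
$$

The one-loop values with the same inputs are $-0.72\%$ and $-0.74\%$. The maximal deviation is thus stable under the Yukawa corrections, although the coupling that produces it changes appreciably.

## 5 The $\tau$ and $\mu$-pair productions at $e^+e^-$ collider

For $Z$ exchange at the pole, the ratio $\sigma_{\tau\tau}/\sigma_{\mu\mu}$ is shifted by the $\delta$ of Eq. (3.13). The $\tau$ polarization measures the effective mixing angle of the $\tau$, whose shift is

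$$
\delta\sin^2\theta^{\tau}_{\rm eff}=2g_R\,\delta g_L-2g_L\,\delta g_R .
$$

This is about $6\times10^{-4}$ at one loop. The two-loop terms add $-4\times10^{-5}$ at BP0 and $-1.2\times10^{-4}$ at BP1, roughly 8 and 24 times the projected precision. The constant $\frac{25}4$ in $F_\tau^L$, which lies beyond NLL accuracy, by itself contributes $2\times10^{-5}$ and $3.5\times10^{-5}$.

In the gaugeless limit, the $\mu$-pair channel is affected only through the $\rho$ parameter. If the vacuum energy in the background is $\frac12f_T^2A^2$, then $\Delta\rho=(f^2_{\sigma_1}-f^2_{\sigma_3})/v^2$. A weak singlet gives no contribution at one loop.

At two loops, the only relevant diagram is the quark loop with the insertion $\alpha=a_Lb_S(s/M^2)$, evaluated at momentum $k+AT$. The determinant of $q$ is the same for both choices of $T$. After integrating out $q$, the energy of the $t_R$ loop is $-N_c\int\frac{d^4k}{(2\pi)^4}\ln K^2$, where

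$$
K_{\sigma_3}=k+g(k+A),\qquad K_{\sigma_1}=k+\tfrac12[g(k+A)+g(k-A)],\qquad g(k)=\frac{\bar m^2(s)}s\,k ,
$$

and $\bar m^2=m^2[1-\alpha(s)+\alpha(-m^2)]$.

Through order $A^2$, the two vectors differ only by $n=A\cdot\partial g$. After angular averaging, the logarithms therefore differ by $(n_\perp^2-n_\parallel^2)/K^2$, where the components are taken relative to $k$. They are $n_\perp=A_\perp\bar m^2/s$ and $n_\parallel=-A_\parallel(1+2s\alpha')\bar m^2/s$. To first order in $\alpha$ this gives

$$
\Delta\rho=\frac{N_c}{16\pi^2v^2}\int_0^\infty ds\,\frac{\bar m^4\,(1-2s\alpha')}{(s+\bar m^2)^2}.
$$

For $\alpha=0$ we recover the SM value $\Delta\rho_t=\frac32a_t$. The LQ part is

$$
\Delta\rho_{S_1}=-2\Delta\rho_t\,m^2\int_0^\infty s\,ds\left[\frac{\alpha(s)-\alpha(-m^2)}{D^3}+\frac{\alpha'(s)}{D^2}\right]. \tag{5.1}
$$

It is positive for every $M>m$, because $b_S$ is decreasing.

At leading power, inserting Eq. (3.3) and integrating over $s$ gives

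$$
\boxed{\;\Delta\rho_{S_1}=2\Delta\rho_t\,a_Lx\int_0^1dz\,z(1-z)(2L-1-2\ln z)=a_ta_Lx\left(L+\frac13\right).\;} \tag{5.2}
$$

This equals $9\times10^{-6}$ at BP0 and $8\times10^{-6}$ at BP1. At fixed $\alpha_{\rm em}$, $G_F$ and $M_Z$, it raises $\Gamma_{\mu\mu}$ by about $10^{-3}\,\%$, some three orders of magnitude more than the one-loop effect of Ref. [8]. It also raises $M_W$ by about 0.5 MeV, while the projected experimental error is 0.24 MeV [12]. Two-loop terms with electroweak gauge couplings may be of similar size in these two observables, so the figures refer to the $\rho$ parameter contribution alone.

## 6 Summary

We have calculated the two-loop $S_1$ contributions to the $Z\tau\tau$, $Z\nu\nu$ and $W\tau\nu$ vertices and to the $\rho$ parameter in the gaugeless limit. The results are Eqs. (3.7), (3.11), (3.12), (4.2), (4.3) and (5.2). They include the non-logarithmic terms that an NLL analysis does not determine.

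The deviation in $\tau$-pair production acquires a sizable term quartic in $\lambda_L$. At the two BPs the deviation decreases by 7% and 19%, which is well within the reach of the $Z$ factory. Its maximum under the $g_\tau/g_\mu$ constraint stays near $-0.7\%$.

A full two-loop prediction also needs the corrections of order $a_L\alpha_s$ and those with electroweak gauge couplings. At this order they add to our results without changing them. We expect the QCD term to be comparable in size to the correction found here, and to cancel largely in Eq. (4.4).

## A Results for the Higgs and Goldstone integrals

We set $m=1$. If $s\Delta\to(c_1\ln s+c_0)/s$ at large $s$, then

$$
\int_0^\infty\frac{s\Delta\,ds}{1+xs}=\int_0^{1/x}s\Delta\,ds+\frac{\pi^2}6c_1+O(xL^2). \tag{A.1}
$$

In units of $a_t$, we have $c_1=\frac32$ for Eq. (3.10) and $c_1=1$ for $\Delta_W^{(1)}$. Below, $\int$ stands for $\int_0^{1/x}ds$, and power corrections are dropped.

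We remove the derivatives by parts, using $b_\eta\to1-\frac12\ln s$ and $s\xi\to h/4$ at large $s$. This gives

$$
F_\tau^t=\frac{\pi^2}4+1-\frac{L^2}2-\frac h8+\Sigma(L-2)+\int\left[\frac{s(2-s)C_+-4sB_-+2s^2\xi}{2D^2}-\frac{s^2(3b_++b_{00})}{D^3}\right], \tag{A.2}
$$

$$
\begin{aligned}
4F_W^t={}&\frac{2\pi^2}3+2-L^2-\frac L2-\frac h4+\Sigma(2L-3)\\
&+\int\frac{s(2s+3)\xi-s(4B_-+5b_++b_0+2b_{00})+\bar B-B_0}{D^2}.
\end{aligned} \tag{A.3}
$$

Define $\Theta=\frac12\int_0^1dz/N_h$ and $R=(D+h)^2-4h$. The one-loop functions obey

$$
sB_h=2s-\tfrac12(D-h)\ell-R\,\Theta,\qquad sC_h=(D-h)\Theta+\tfrac12\ell,
$$

$$
2s\,b_h=(s+h-1)B_h+h\ell-h+1,\qquad R\,\Theta'+(D+h)\Theta=1 .
$$

Three basic integrals are needed. With ${\rm Li}\equiv{\rm Li}_2(1-h)$, they are

$$
\int\Theta=\frac{L(L-\ell)}2,\qquad \int\frac\Theta D=\varphi,\qquad \int\frac1s\left[\Theta-\frac{\Theta(0)}D\right]=\frac{\rm Li}{1-h}.
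$$

The first two follow from the substitution $D+h=2\sqrt h\cosh\theta$, for which $\Theta\,ds=\theta\,d\theta$. The second is the function familiar from two-loop vacuum diagrams with two equal masses [16]. The third follows by integrating over $s$ before $z$.

Other powers of $D$ are reduced by integrating $(R\,\Theta D^{-n})'$. In particular, $\psi\equiv\int\Theta/D^2=(\varphi-\ell/2)/(4-h)$. With $J=-\frac12L^2+2L-2$, one finds

$$
\begin{aligned}
&\int\frac{sB_h}{D^2}=J-h\varphi, &&\int\frac{B_h}{D^2}=2-(1-h){\rm Li}-h(3-h)\varphi,\\
&\int\frac{s^2b_h}{D^3}=\frac{J-h\varphi}2-\frac14+\varphi-2\psi, &&\int\frac{s(2-s)C_h}{D^2}=-\frac{L^2}2+h\varphi+6(\varphi-2\psi),\\
&\int\frac{s^2b_{00}}{D^3}=\frac J2-\frac14+\frac{\pi^2}{12}, &&\int\frac{s\,b_{00}}{D^2}=\frac J2+\frac{\pi^2}{12},
\end{aligned}
$$

$$
2\int\frac{s\,b_h}{D^2}=J+h-1+h\ell+(1-h)^2{\rm Li}+h(h^2-4h+2)\varphi,
$$

$$
\int\frac{s^2(b_h-b_0)}{D^2}=h\ell L+h(3-h)\varphi+c\,h .
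$$

The coefficient $c$ is independent of $h$ and drops out of $\xi$. The Goldstone integrals are the limits $h\to0$, in which $h\varphi\to0$ and $\varphi-2\psi\to\frac12$.

The mass averages are obtained with $h(4-h)\,d\varphi/dh+(2-h)\varphi=-\ell$:

$$
\begin{aligned}
\int\frac{s^2\xi}{D^2}&=\frac h4(L-\ell)-\frac{h\varphi}2+\frac h8,\\
2\int\frac{\bar B}{D^2}&=5-\ell-\frac{\pi^2/6-(1-h)^2{\rm Li}}h-h(4-h)\varphi,\\
6\int\frac{s\,\bar b}{D^2}&=3J-4+h+(1+h)\ell+\frac{\pi^2/6-(1-h)^3{\rm Li}}h+h(1-h)(4-h)\varphi .
\end{aligned}
$$

Substitution in Eqs. (A.2) and (A.3) gives Eqs. (3.11) and (4.2). The function $\psi$ cancels.

## B Checks of the results

**The SM $Zb\bar b$ vertex.** The method also applies to $b_L\to t_R\phi^-$, with the Goldstone boson in place of $S_1$. For $m_H=0$, write $2\delta g_L^b=a_t(1+c_ba_t)$. The quark-line kernel is Eq. (3.2) with $\alpha_t$ and $\alpha_R$ interchanged. It contributes to $c_b$

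$$
\int_0^\infty ds\left[\frac{(s-1)(4-2b_0-b_{00})}{D^3}+\frac{\frac s2b_0'-b_0-b_{00}+(1-\frac s2)C_0}{D^2}\right]=\frac54-\frac{\pi^2}6 .
$$

The diagrams of classes 2, 3 and 4 give $0$, $-N_c/2$ and $-\frac34$. Expressing the $\overline{\rm MS}$ coupling $y_t(m)$ through $m$ and $G_F$ adds $4+N_c/2$. The $N_c$ terms cancel and $2c_b=9-\pi^2/3$, which is the known two-loop coefficient [15].

**Leading logarithms.** The one-loop SMEFT Yukawa equations [17], solved to second order, give relative corrections $0$ and $a_tL/2$ to $C^{(1)}_{Hl}$ and $C^{(3)}_{Hl}$. This reproduces the $L^2$ coefficients $\frac14$, $-\frac14$ and $\frac14$ of $F^t_\tau$, $F^t_\nu$ and $F^t_W$. Likewise, the slope $b_S'(0)=-\frac16$ induces $C_{Hu}=-a_Ly_t^2/(12M^2)$. Its mixing into $C_{HD}$ reproduces the logarithm in Eq. (5.2).

**$SU(2)_L$ invariance.** No dimension-six operator contributes at tree level to $2\zeta_W-\zeta_\tau+\zeta_\nu$. Its only logarithm must therefore come from the running of $C^{(3)}_{lq}$, which gives a factor $1-a_tL/2$. Our separate $Z$ and $W$ results indeed give, at leading power,

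$$
2\zeta_W-\zeta_\tau+\zeta_\nu=\tfrac12N_ca_Lx\left[1-\tfrac12a_tL+\text{two-loop terms without }L\right]
$$

for every $h$. The terms growing like $h^2$ or $h$ at large Higgs mass also cancel in this combination.

## C Results for the Higgs portal coupling

Two quartic interactions can be added to Eq. (2.1). The coupling $|S_1|^4$ only renormalizes $M$ at this order. The portal $-\lambda_{H1}|H|^2|S_1|^2$ also lets a Higgs boson connect the $S_1$ line to the top line.

At leading power this exchange gives two mirror diagrams, each with one top-mass insertion. For $M=1$, the inner loop is

$$
\int\!\frac{d^4l}{(2\pi)^4}\frac{\hat l}{l^2(l^2+1)(l-k)^2}=\frac{\hat k\,\Omega(s)}{16\pi^2},\qquad \Omega=\int_0^1dz\,z\ln\frac{1+zs}{zs}.
$$

The neutral background shifts the argument of $\Omega$ to $(k-A)^2$. The addition to $\zeta_\tau$ is therefore

$$
N_ca_Lx\,\frac{\lambda_{H1}}{16\pi^2}\int_0^\infty\frac{s\,\Omega'\,ds}{s+1}=-N_ca_Lx\,\frac{\lambda_{H1}}{16\pi^2}\left(\frac{\pi^2}6-1\right). \tag{C.1}
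$$

There is no such diagram for $\zeta_\nu$. The integral is dominated by momenta of order $M$, so it defines a dimension-six operator, and $\zeta_W$ receives half of Eq. (C.1). For $|\lambda_{H1}|\le1$, the relative change of $\delta$ at the BPs is below $0.2\%$.
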